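\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbf r}
\newcommand{\PP}{\mathbf P}
\newcommand{\V}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathsf h}

\begin{document}
\title[Geometric Optics Uniformly in the Viscosity]{Weakly Nonlinear Geometric Optics for Finite-Energy Solutions of the Navier--Stokes--Fourier System, Uniformly in the Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify weakly nonlinear geometric optics, beyond the formation of shocks, for the one-dimensional flow of a viscous heat-conducting polytropic gas. The initial perturbation has energy $O(\e^2)$ and a primitive of size $O(\e)$. Its amplitude and total variation are unrestricted, and the viscosity may be arbitrarily small compared with $\e$. In the inviscid limit, the primitives of the solution and of the geometric optics expansion differ by $O(\e^{3/2})$, and by $O(\e^2)$ for bounded profiles, \emph{uniformly in time}. In the frame of each sound wave, the rescaled velocity converges strongly to the entropy solution of the Burgers equation. If the heat conductivity is $O(\theta)$, where $\theta$ is the temperature, no a priori bound on the solution is assumed. The proof rests on a Hopf--Cole inequality for the full system that is valid for all states of the gas. We also apply the method to the fastest wave of a general viscous system of conservation laws.
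\end{abstract}

\section{Introduction}

Our subject is weakly nonlinear geometric optics for the Navier--Stokes--Fourier system of a polytropic gas, written in Lagrangian coordinates:
\begin{equation}\label{nsf}
\begin{cases}
v_t-u_x=0,\\[1mm]
u_t+p_x=\nu\big(\frac{u_x}{v}\big)_x,\\[1mm]
\big(\frac{\theta}{\gamma-1}+\frac{u^2}{2}\big)_t+(pu)_x=\nu\big(\frac{uu_x+k(\theta)\theta_x}{v}\big)_x,
\end{cases}
\qquad p=\frac{\theta}{v},\quad x\in\R .
\end{equation}
Here $v$, $u$, $\theta$ are the specific volume, velocity, and temperature, $\gamma>1$, and $\nu>0$ is the viscosity. The heat conductivity is $\nu k(\theta)$, where $k\ge0$ is smooth on $(0,\infty)$. The background state is $(v,u,\theta)=(1,0,1)$. We describe a state by
$$
U=(v-1,u,s),\qquad s=\log(\theta v^{\gamma-1}),
$$
and measure its distance from the background by the relative entropy, or energy,
$$
\eta=\frac{u^2}{2}+(v-1-\log v)+\frac{\theta-1-\log\theta}{\gamma-1}.
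$$
By a \emph{solution} we mean a strong solution: on each bounded time interval, $v$ and $\theta$ are bounded away from zero, $U\in L^\infty_tH^1_x$, $U_t\in L^2_{t,x}$, and $u_x/v,\ k(\theta)\theta_x/v\in L^2_tH^1_x$. Such solutions exist globally for arbitrarily large data when $k$ is a positive constant \cite{Kaz} or a multiple of a positive power of $\theta$ \cite{LSX}. The bounds in those theorems degenerate as $\nu\to0$, and we do not use them quantitatively.

Set $c=\sqrt\gamma$ and $\beta=\frac{\gamma+1}{4}$. The amplitudes of the two sound waves are
$$
\sigma_\pm=u\mp c(v-1)\pm\frac sc .
$$
For a perturbation of size $\e$ and for $\nu\ll\e$, geometric optics \cite{DM,Maj} predicts that
\begin{equation}\label{expansion}
U(t,x)\approx\e\sum_\pm\sigma^{(\pm)}(\e t,x\mp ct)\,\rr_\pm+s(0,x)\,\rr_0,
\end{equation}
where $\rr_\pm=(\mp\frac1{2c},\frac12,0)$, $\rr_0=(\frac1\gamma,0,1)$, and $\sigma^{(\pm)}$ are entropy solutions of
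\begin{equation}\label{burgers}
\partial_\tau\sigma^{(\pm)}+\frac\beta2\,\partial_y\big(\sigma^{(\pm)}\big)^2=0 .
\end{equation}

Chen--Xiang--Zhang \cite{CXZ} proved that such an expansion approximates the semigroup solution of an inviscid hyperbolic system to order $\e^2$ in $L^1$, uniformly in time, when the initial profile is compactly supported and of bounded variation. Their proof, like the earlier ones for systems with shocks, works within the theory of small $BV$ solutions. It leaves open whether the expansion describes the actual viscous flow, and whether bounded variation has anything to do with its validity. For rough data, the only estimate for \eqref{nsf} at our disposal that is uniform in $\nu$ is the one for $\int\eta\,dx$ and its dissipation. We show that this estimate is enough.

We compare primitives. For $U(0,\cdot)\in L^1$, define the improper integrals
$$
\PP=(\V,\psi,\Sc):=\int_{-\infty}^xU(t,y)\,dy,\qquad
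\phi_\pm:=\psi\mp c\V\pm\frac{\Sc}{c},
$$
so that $\partial_x\phi_\pm=\sigma_\pm$. The primitives of the two sound waves in \eqref{expansion}, with initial values $f_\pm$, are given by the Hopf--Lax formula
\begin{equation}\label{HL}
\bar\phi_\pm(t,x)=\min_{\xi\in\R}\Big\{f_\pm\big(x-(\pm c+\beta\xi)t\big)+\frac{\beta t\xi^2}{2}\Big\}.
\end{equation}
The error of the expansion is
$$
\mathcal E(t):=\sum_\pm\|\phi_\pm(t)-\bar\phi_\pm(t)\|_{L^\infty}+\|\Sc(t)-\Sc(0)\|_{L^\infty}.
$$
Our hypothesis on the data is
\begin{equation}\label{H}
\int_\R\eta(0,x)\,dx\le\e^2,\qquad \|\PP(0,\cdot)\|_{L^\infty}\le\e .
\end{equation}

\begin{thm}[Main Theorem]\label{main}
There exist $\e_0,C>0$, depending only on $\gamma$ and $k$, with the following property. Let $0<\e\le\e_0$, and let $U$ be a solution of \eqref{nsf} satisfying \eqref{H}. Let $f_\pm$ satisfy $\|f_\pm\|_{L^\infty}\le\e$ and $\|f_\pm'\|_{L^\infty}\le\e$, and set
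$$
\Delta=\max_\pm\|\phi_\pm(0)-f_\pm\|_{L^\infty},\qquad
k_*=\sup_{[0,t]\times\R}\frac{k(\theta)}{\theta},\qquad
\mu=(1+k_*)\,\nu\,\Big(t+\frac1\e\Big).
$$
Then, whenever $\mu\le1$,
\begin{equation}\label{mainest}
\mathcal E(t)\le C\big(\Delta+\e^2+\e\mu^{1/4}\big).
\end{equation}
\end{thm}

If $k(\theta)\le k_0\theta$, as for $k=k_0\theta$, then $k_*\le k_0$ and nothing is assumed about the solution at positive times. Letting $\nu\to0$ gives a bound for all time.

\begin{cor}\label{inviscid}
Let $k(\theta)\le k_0\theta$, and let $\e$ be sufficiently small. Let $U_j$ be solutions with viscosities $\nu_j\to0$ that satisfy \eqref{H}, and let $U_j(0)\to U^0$ in $L^1$. In \eqref{HL}, take for $f_\pm$ the primitives of $\sigma_\pm(U^0)$. Then, for every $T>0$,
$$
\limsup_{j\to\infty}\ \sup_{0\le t\le T}\mathcal E_j(t)\le
\begin{cases}
C\e^{3/2}&\text{in general},\\
C\e^2&\text{if }\|U^0\|_{L^\infty}\le\e,
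\end{cases}
$$
where $C$ is independent of $\e$ and $T$.
\end{cor}

The estimate for the primitives also yields strong convergence of the waves.

\begin{thm}\label{strong}
Let $\e_j\to0$, and let $U_j$ be solutions with viscosities $\nu_j$ such that $\int\eta_j(0,x)\,dx=O(\e_j^2)$ and $U_j(0)/\e_j\rightharpoonup U^1$ weakly in $L^1$. Assume that $(1+k_*)\nu_j/\e_j\to0$, with $k_*$ taken over $[0,T/\e_j]\times\R$, for every $T$. If $k(\theta)\le k_0\theta$, this just means $\nu_j/\e_j\to0$. Let $\sigma^{(\pm)}$ be the entropy solution of \eqref{burgers} with data $\sigma_\pm(U^1)$. Then, in the variables $(\tau,y)=(\e_jt,\,x\mp ct)$,
$$
\frac{U_j}{\e_j}\to\sigma^{(\pm)}\rr_\pm\quad\text{in }L^1_{loc}((0,\infty)\times\R),\qquad
\frac{u_j}{\e_j}\to\frac{\sigma^{(\pm)}}2\quad\text{in }L^2_{loc}((0,\infty)\times\R).
$$
\end{thm}

We remark that \eqref{H} allows arbitrarily large variation. On small sets it also allows arbitrarily large velocity, density, and temperature, and states arbitrarily close to vacuum. No lower bound on $\nu$ is imposed. The order $\e^2$ is the natural one: for a smooth inviscid flow with $\sigma_-=s=0$ initially, the identity $(\partial_t-c\partial_x)\phi_-=-(p-1+\gamma(v-1)-s)$ shows that $\phi_-$ has exact order $\e^2$ at time $1$, while $\bar\phi_-=0$.

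The results have limits. The norm in \eqref{mainest} is weaker than the $L^1$ norm of \cite{CXZ}, and the strong convergence is local in each moving frame. For constant conductivity, $k_*$ involves $1/\inf\theta$, which we do not estimate. Periodic data are not covered, and we do not prove that the inviscid limits solve the Euler equations.

The proof of Theorem \ref{main} comes from the following observation. The function $\phi_+$ satisfies a Hamilton--Jacobi equation up to errors caused by the other waves and by the part of the viscous flux that does not act on $\sigma_+$. Those waves are all slower, so the entropy flux relative to the sound speed controls them with a sign. We therefore add to $\phi_+$ a large multiple of $\int^x\eta$, which changes it only by $O(\e^2)$, and consider
\begin{equation}\label{HC}
\int_\R\exp\Big(-\frac\Lambda\nu\Big(\phi_++K\int_{-\infty}^x\eta\,dy-\zeta\Big)\Big)\,v\,dx ,
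\end{equation}
where $\zeta$ is a test function. The time derivative of \eqref{HC} is governed by an algebraic function of the state. For suitable $K$ and $\Lambda$, this function has the right sign at \emph{every} state of the gas (\S\ref{sec:pointwise}). The result is a minimum principle that bounds $\phi_+$ from below and excludes expansion shocks (\S\ref{sec:lower}). The upper bound follows from the convexity of $p$ as a function of $(v,s)$ (\S\ref{sec:upper}).

As a further application, consider a general system
\begin{equation}\label{general}
U_t+F(U)_x=\nu\,(B(U)U_x)_x,\qquad U\in\R^n,
\end{equation}
with smooth coefficients near $U=0$ and a strictly convex entropy $\eta$ with flux $q$. We normalize $F$, $q$, $\eta$, $\nabla\eta$ to vanish at $0$, and $\nabla^2\eta(0)=I$. Then $\mathsf A=\nabla F(0)$ is symmetric. We assume:
\begin{itemize}
\item[(A1)] The largest eigenvalue $c$ of $\mathsf A$ is simple, and has a unit eigenvector $\rr$ with $\beta:=\rr\cdot\nabla^2F(0)(\rr,\rr)>0$.
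\item[(A2)] $\rr\cdot B(0)\rr>0$, and $B=\tilde B\,\nabla\Gamma$ for a smooth matrix $\tilde B(U)$ and a smooth map $\Gamma(U)$ with $\nabla^2\eta(U)(Y,B(U)Y)\ge c_*|\nabla\Gamma(U)Y|^2$ for all $Y\in\R^n$, where $c_*>0$.
\end{itemize}
Condition (A2) allows degenerate viscosity. Nothing is required of the other characteristic fields, whose multiplicities may vary. Solutions are understood as above, with $\Gamma(U)_x\in L^2_tH^1_x$.

\begin{thm}\label{gen}
Under {\rm (A1)--(A2)} there exist $r_0,\e_0,C>0$ with the following property. Let $0<\e\le\e_0$, and let $U$ be a solution of \eqref{general} satisfying \eqref{H} and $|U|\le r_0$. Let $\phi=\rr\cdot\PP$, and let $\bar\phi=\bar\phi_+$ be given by \eqref{HL} with data $f$ such that $\|f\|_{L^\infty},\|f'\|_{L^\infty}\le\e$. If $\mu:=\nu(t+1/\e)\le1$, then
$$
\|\phi(t)-\bar\phi(t)\|_{L^\infty}\le\|\phi(0)-f\|_{L^\infty}+C\big(\e^{3/2}+\e\mu^{1/2}\big).
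$$
\end{thm}

Unlike Theorem \ref{main}, this statement is conditional on a pointwise bound, although $r_0$ is independent of $\e$ and $\nu$.

For earlier justifications of geometric optics with shocks, see DiPerna--Majda \cite{DM}, Schochet \cite{Sch}, and Cheverry \cite{Che} for $BV$ solutions of systems, and Chen--Junca--Rascle \cite{CJR} for bounded solutions of scalar laws. At fixed viscosity, small solutions approach viscous Burgers waves \cite{LZ}, and models of nonlinear acoustics have been derived for regular solutions \cite{DKR}. The inviscid limit was established by Bianchini--Bressan \cite{BB} for artificial viscosity and small $BV$ data. For barotropic flow it was established by Chen--Perepelitsa \cite{CP} for finite-energy data and by Chen--Kang--Vasseur \cite{CKV} for small $BV$ data. The results for the full system that we know from the literature concern flows up to shock formation \cite{ACG} or prescribed wave patterns \cite{HWY,FLV,Wang}.

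Several of our ingredients have antecedents. The exponential in \eqref{HC} is Hopf's \cite{Hopf}; a Cole--Hopf conjugation is used for pointwise decay of isentropic flows in \cite{LSWX}. The control of transversal waves by a weighted energy flux goes back to Goodman \cite{Goo}, and the sign of the relative entropy flux for extremal families underlies the contraction theory of \cite{LV,KV}. De Lellis--Otto--Westdickenberg \cite{DOW} used the Hamilton--Jacobi formulation to work with a single entropy for the Burgers equation. The convexity of the pressure was exploited by Sideris \cite{Sid}.

\section{Balance Laws for the Primitives and the Hopf--Lax Formula}\label{sec:prelim}

Through \S\ref{sec:upper} we work under the hypotheses of Theorem \ref{main}. The constants $C$ and those in $O(\cdot)$ depend only on $\gamma$ and $k$, and $\e_0$ is decreased finitely many times. Note that $\mu\le1$ implies $\nu\le\e$.

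\subsection{Balance laws}
Define
$$
\kappa_1(\theta)=\int_1^\theta\frac{k(\vartheta)}{\vartheta}\,d\vartheta,\qquad
\kappa_2(\theta)=\int_1^\theta\frac{k(\vartheta)(\vartheta-1)}{\vartheta}\,d\vartheta\ge0,
$$
$$
d=\nu\Big(\frac{u_x^2}{v\theta}+\frac{k(\theta)\theta_x^2}{v\theta^2}\Big),\qquad D(t)=\int_\R d\,dx .
$$
From \eqref{nsf},
$$
\frac{s_t}{\gamma-1}=\nu\Big(\frac{(\kappa_1)_x}{v}\Big)_x+d,\qquad
\eta_t+((p-1)u)_x=\nu\Big(\frac{(u^2/2+\kappa_2)_x}{v}\Big)_x-d .
$$
Hence
\begin{equation}\label{energy}
\int_\R\eta(t,x)\,dx+\int_0^tD(t')\,dt'\le\e^2 .
\end{equation}
All the fluxes lie in $L^2_tH^1_x$, so their time integrals vanish as $x\to-\infty$. Thus the integrals defining $\PP$ converge at all times. With $N=\int_{-\infty}^x\eta\,dy$, we have $|N|\le\e^2$ and
\begin{equation}\label{prim}
\begin{aligned}
&\V_t=u, &&\Sc_t=(\gamma-1)\,\nu\,\frac{(\kappa_1)_x}{v}+O(D),\\
&\psi_t=1-p+\nu\frac{u_x}{v},\qquad &&N_t=-(p-1)u+\nu\,\frac{(u^2/2+\kappa_2)_x}{v}+O(D).
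\end{aligned}
\end{equation}
We use the elementary inequality
\begin{equation}\label{elem}
|U|+|\theta-1|\le C(\sqrt\eta+\eta).
\end{equation}
Together with \eqref{energy}, it gives, for every interval $\mathcal I$,
\begin{equation}\label{modulus}
\int_{\mathcal I}\big(|U|+\sqrt\eta+\eta\big)\,dx\le C\big(\e|\mathcal I|^{1/2}+\e^2\big).
\end{equation}

The reflection $x\mapsto-x$, combined with a change of sign of $u$, $\V$, $\Sc$, and $N$, preserves \eqref{nsf}, \eqref{prim}, and the bounds on $N$ and $\PP(0)$. It exchanges $\phi_+$ and $\phi_-$. Since the normalization at $-\infty$ is not used again, it suffices to treat $\phi_+$.

\subsection{The Hopf--Lax formula}
Write $f=f_+$ and
$$
\mm(\rho,y)=\min_{x}\Big\{f(x)+\frac{(x-y)^2}{2\rho}\Big\},
\qquad\text{so that}\qquad\bar\phi_+(t,x)=\mm(\beta t,x-ct).
$$
Every minimizer $x=y-\rho\xi$ satisfies
\begin{equation}\label{slope}
\xi^2\le\min\{\e^2,\,4\e/\rho\}.
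\end{equation}
The one-sided derivatives of $\mm$ in $y$ and in $\rho$ have the form $\xi$ and $-\xi^2/2$. Therefore, for $\vartheta\ge1$ and $\rho'\ge0$,
\begin{equation}\label{mprop}
|\mm_y|\le\min\{\e,\,2\sqrt{\e/\rho}\},\qquad
0\le\mm(\rho,y)-\mm(\vartheta\rho+\rho',y)\le2\e(\vartheta-1)+\e^2\rho' .
\end{equation}

Our test functions are built from the truncated parabola
$$
\hh_\rho(y)=\max_{|\xi|\le2\e}\Big(\xi y-\frac{\rho\xi^2}{2}\Big).
$$
It is $C^1$ in $(\rho,y)$, equals $y^2/(2\rho)$ for $|y|\le2\e\rho$, and satisfies
\begin{equation}\label{huber}
|\hh_\rho'|\le2\e,\quad 0\le\hh_\rho''\le\frac1\rho,\quad
\partial_\rho\hh_\rho=-\frac{(\hh_\rho')^2}{2},\quad
2\e|y|-2\e^2\rho\le\hh_\rho(y)\le\frac{y^2}{2\rho}.
\end{equation}
At a minimizer of $f+\hh_\rho(\cdot-y)$ we have $|\hh_\rho'|\le\e$, so the minimum is $\mm(\rho,y)$. Since also $f(x)\ge\mm(\rho,y)-\e|x-y|$, we obtain
\begin{equation}\label{confine}
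f(x)+\hh_\rho(x-y)\ge\mm(\rho,y)+\e\big(|x-y|-2\e\rho\big)_+ .
\end{equation}

\section{Two Pointwise Inequalities}\label{sec:pointwise}

This section is purely algebraic. Write $\sigma=\sigma_+$ and $\rr=\rr_+$. For a constant $K$ to be chosen, define the following functions of the state:
\begin{gather*}
g=p-1+\gamma(v-1)-s,\qquad G_0=u+\frac{\gamma-1}{c}\kappa_1,\qquad G_1=\frac{u^2}2+\kappa_2,\\
z=\sigma+K\eta,\qquad G=G_0+KG_1,\qquad \mathcal F=c\sigma+g+K(p-1)u .
\end{gather*}
By \eqref{prim}, the function $\Phi=\phi_++KN$ satisfies
\begin{equation}\label{Phi}
\Phi_x=z,\qquad \Phi_t=-\mathcal F+\nu\frac{G_x}{v}+O(D).
\end{equation}
We fix
$$
a=\frac12\Big(1+\frac{k(1)(\gamma-1)^2}{\gamma}\Big),\qquad\Lambda=\frac{4\beta}{3a}.
$$

\subsection{The case of zero slope}
Let $Q_0=\Lambda Gz+(c-u)z-v\mathcal F$. Using $pv=\theta$, we find
\begin{equation}\label{Q0}
Q_0=\Lambda Gz+KJ-R,
\end{equation}
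where
$$
J=(c-u)\eta-(\theta-v)u,\qquad R=(\gamma-1)\Big(\eta-\frac{u^2}2\Big)+u^2+\frac{us}{c}.
$$

\begin{lem}\label{zero}
There exist $K,c_0>0$ such that $Q_0\ge c_0(1+G_1)\,\eta$ for all $v,\theta>0$ and $u\in\R$.
\end{lem}

\begin{proof}
We choose first a large number $A$, and then $K\ge A$ large in terms of $A$. The constants $C$ in this proof are independent of both. Those in $O_A(\cdot)$ depend on $A$ but not on $K$.

\smallskip
\emph{Step 1. Taylor expansions.} Let $\pi=s-\gamma(v-1)$, so that $\sigma_\pm=u\pm\pi/c$. The quadratic parts of $\eta$, $J$, and $R$ at $U=0$ are
\begin{equation}\label{quad}
\begin{gathered}
\eta_2=\frac{\sigma^2+\sigma_-^2}{4}+\frac{s^2}{2\gamma(\gamma-1)},\qquad
J_2=\frac c2\sigma_-^2+\frac{s^2}{2c(\gamma-1)},\\
R_2=\frac{(\gamma-1)\pi^2+s^2}{2\gamma}+u^2+\frac{us}{c}.
\end{gathered}
\end{equation}
Set $\omega=\sqrt{J_2}$. This is comparable to the distance from $U$ to the line $\R\rr$. On that line, $s=0$ and $u=\sigma/2=-cy$, where $y=v-1$. There
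$$
\eta=\gamma y^2-\frac{\gamma(\gamma+1)}6y^3+O(y^4),\qquad
\theta-v=-\gamma y+\frac{\gamma(\gamma-1)}2y^2+O(y^3),
$$
so that $J=\frac{\gamma+1}{3}c^3y^3+O(y^4)=-\frac\beta6\sigma^3+O(\sigma^4)$. Evaluating the other functions on the same line, we obtain on the compact set $\{\eta\le1\}$, with $\mathcal R:=\omega|U|+|U|^3$,
\begin{equation}\label{taylor}
\begin{gathered}
J=\omega^2-\frac\beta6\sigma^3+O(|U|\mathcal R),\qquad R=\frac\beta2\sigma^2+O(\mathcal R),\qquad \eta=\frac{\sigma^2}4+O(\mathcal R),\\
G_0=a\sigma+O(\omega+|U|^2),\qquad G_1=\frac{a\sigma^2}4+O(\mathcal R).
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2. The region $K\sqrt\eta\le A$.} Here $K|U|\le CA$. By \eqref{taylor},
$$
Gz=az^2+O_A(\mathcal R),\qquad K\sigma^3=4\sigma(z-\sigma)+O_A(\mathcal R).
$$
Inserting these relations into \eqref{Q0} gives
\begin{align*}
Q_0&=\frac{4\beta}3z^2-\frac{2\beta}3\sigma z+\frac\beta6\sigma^2+K\omega^2+O_A(\mathcal R)\\
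&=\frac\beta{12}(4z-\sigma)^2+\frac\beta{12}\sigma^2+K\omega^2+O_A(\mathcal R).
\end{align*}
Since $|U|\le C(|\sigma|+\omega)$ and $|U|\le CA/K$, Young's inequality yields $Q_0\ge\frac\beta{24}\sigma^2+\frac K2\omega^2$ once $K$ is large in terms of $A$. As $G_1$ is bounded in this region, the assertion holds there.

\smallskip
\emph{Step 3. The region $K\sqrt\eta\ge A$.} By \eqref{elem}, $|\sigma|\le C(A^{-1}+K^{-1})K\eta$. Hence, for large $A$,
$$
\tfrac12K\eta\le z\le\tfrac32K\eta .
$$
Splitting the integral defining $\kappa_1$ at $|\vartheta-1|=\lambda$ gives $|\kappa_1|\le C\lambda+\kappa_2/\lambda$ for $0<\lambda\le\frac12$. Thus
\begin{equation}\label{G0}
|G_0|\le C(\lambda+G_1/\lambda),\qquad 0<\lambda\le\tfrac12 .
\end{equation}
Taking $\lambda=2C/K$, we get $G\ge\frac12KG_1-C/K$, and so
$$
\Lambda Gz\ge\tfrac14\Lambda K^2G_1\eta-C\eta .
$$
By \eqref{elem}, $|R|\le C(1+|u|)\eta$. Also by \eqref{elem}, there is a constant $c_1>0$ such that
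$$
J\ge\frac c2\eta-C|u|\eta\qquad\text{if }|u|\le c_1\sqrt\eta .
$$
If instead $|u|>c_1\sqrt\eta$, then $J\ge-C|u|\eta$. For $\eta\ge1$ this follows from \eqref{elem}. For $\eta\le1$ it follows from $J\ge J_2-C\eta^{3/2}$ and $J_2\ge0$.

Since $G_1\ge u^2/2$, these estimates combine to
$$
\frac{Q_0}{\eta}\ge\frac{\Lambda K^2}{8}G_1+\Big[\frac\Lambda{16}(Ku)^2-CK|u|-C+\frac{cK}2\,\mathbf 1_{\{|u|\le c_1\sqrt\eta\}}\Big].
$$
If $|u|>c_1\sqrt\eta$, then $K|u|\ge c_1A$, and the bracket is at least $1$ for large $A$. Otherwise the bracket is at least $cK/2-C$, which exceeds $1$ for large $K$. This completes the proof.
\end{proof}

From now on $K$ is fixed.

\subsection{The case of small slope}
The other waves shift the phase of the sound wave. To absorb this shift we use the coordinate
$$
X=x+\beta\V-\alpha\Sc,\qquad\alpha=\frac{\gamma-1}{4\gamma}.
$$
With $h=\beta(v-1)-\alpha s$ and $H=-\alpha(\gamma-1)\kappa_1$, it satisfies
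\begin{equation}\label{X}
X_x=1+h,\qquad X_t=\beta u+\nu\frac{H_x}{v}+O(D).
\end{equation}
For $\xi\in\R$, let $z_\xi=z-\xi(1+h)$ and $G_\xi=G-\xi H$. With $b=\beta-\Lambda a$, define
$$
Q(U,\xi)=\Lambda G_\xi z_\xi+(c+b\xi-u)z_\xi-v\Big(\mathcal F+\beta\xi u-c\xi-\frac\beta2\xi^2\Big).
$$
Then $Q(U,0)=Q_0(U)$.

\begin{lem}\label{small}
There exist $\xi_0,C_1>0$ such that, for all states, all $|\xi|\le\xi_0$, and all $0\le\lambda\le\xi_0$,
$$
Q(U,\xi)\ge\lambda(1+G_1)(1+\eta)-C_1\big(|\xi|^3+\lambda\big)\,v .
$$
\end{lem}

\begin{proof}
Let $G_0'$ be the linear part of $G_0$. The quadratic part of $Q_0$ is
$$
Q_2=\Lambda G_0'\sigma+KJ_2-R_2,
$$
and it is positive definite by Lemma \ref{zero}. Up to cubic terms in $(U,\xi)$, the definition of $Q$ gives
$$
Q(U,\xi)-Q_0(U)=\xi\Big[-\Lambda G_0'-\Lambda a(\sigma-\xi)-\frac\beta2\xi+\mathcal L\Big],
$$
where
$$
\mathcal L=\beta\sigma-ch+(1-\beta)u+c(v-1)=u-\frac{(\gamma-1)c}{2}(v-1)+\frac c2s .
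$$
By \eqref{quad}, $\mathcal L=\nabla R_2(\rr)\cdot U$ and $R_2(\rr)=\beta/2$. Moreover, $G_0'(\rr)=a$, $\sigma(\rr)=1$, and $J_2(U-\xi\rr)=J_2(U)$. Hence the right-hand side above equals $Q_2(U-\xi\rr)-Q_2(U)$, that is,
$$
Q(U,\xi)=Q_2(U-\xi\rr)+O(|U|^3+|\xi|^3).
$$
It follows that there is $\eta_1>0$ such that $Q\ge-C|\xi|^3$ when $\eta\le\eta_1$ and $\xi$ is small. On this compact set $v$ is bounded below and $(1+G_1)(1+\eta)$ is bounded, so the assertion holds there.

For all states, \eqref{elem} and \eqref{G0} show that $|G|+|H|+|u|\le C(1+G_1)$ and $|z|+|h|+v\le C(1+\eta)$. Therefore, for $|\xi|\le1$,
$$
|Q(U,\xi)-Q_0(U)|\le C|\xi|(1+G_1)(1+\eta).
$$
On $\{\eta\ge\eta_1\}$, Lemma \ref{zero} now gives $Q\ge\xi_0(1+G_1)(1+\eta)$ if $\xi_0$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{main}, Part I: The Lower Bound}\label{sec:lower}

Fix a point $(T,x_0)$ with $T>0$, and let $\mu\le1$ be evaluated at $t=T$. Set
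$$
\delta=\nu/\Lambda,\qquad m=|\PP(T,x_0)| .
$$
The following lemma turns an integral bound into a pointwise one.

\begin{lem}\label{point}
Let $w$ be a function on $[0,T]\times\R$, and let $Y(t)=\delta\log\int_\R e^{-w/\delta}v\,dx$. Suppose that, for some $M,x_1\in\R$,
\begin{itemize}
\item[\rm(i)] $w(0,x)\ge M+\e\big(|x-x_1|-C(\e T+\nu/\e)\big)_+$;
\item[\rm(ii)] $|w_x(T,\cdot)|\le C(\e+\sqrt\eta+\eta)$;
\item[\rm(iii)] $Y(T)\le Y(0)+C\big(\e^2+\nu\log(2+\e^2T/\nu)\big)$.
\end{itemize}
Then $w(T,x_0)\ge M-C(\e^2+\e\mu^{1/2})$.
\end{lem}

\begin{proof}
Let $\ell=C_0\e^2+\nu/\e$ and $\mathcal I=[x_0,x_0+\ell]$. By \eqref{modulus}, we may fix $C_0\ge1$ so that $\int_{\mathcal I}v\,dx\ge\ell/2$. Also $\ell\le2$. By (ii) and \eqref{modulus}, $w(T,\cdot)\le w(T,x_0)+C\e\sqrt\ell$ on $\mathcal I$. Hence
$$
Y(T)\ge-w(T,x_0)-C\e\sqrt\ell+\delta\log(\ell/2).
$$
On the other hand, (i) and $v\le C(1+\eta)$ give
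$$
\int_\R e^{-w(0,x)/\delta}v\,dx\le Ce^{-M/\delta}\Big(\e T+\frac\nu\e+\e^2\Big)\le C\ell\Big(1+\frac{\e^2T}{\nu}\Big)e^{-M/\delta}.
$$
We combine these bounds with (iii). To conclude, note that $\e\sqrt\ell\le C(\e^2+\e\mu^{1/2})$ and $\nu\log(2+\e^2T/\nu)\le C(\nu+\e\sqrt{\nu T})\le C\e\mu^{1/2}$.
\end{proof}

\begin{prop}\label{lower}
$\phi_+(T,x_0)\ge\bar\phi_+(T,x_0)-\Delta-C\big(\e^2+\e\mu^{1/2}+\e m\big)$.
\end{prop}

\begin{proof}
\emph{Step 1. The test function.} Let $X_0=X(T,x_0)$ and $\beta'=\beta+4C_1\e$, and define
\begin{equation}\label{zeta}
\rho(t)=\beta'(T-t)+\frac{\nu}{\e^2},\qquad
\zeta(t,X)=-\hh_{\rho(t)}\big(X-X_0+c(T-t)\big).
\end{equation}
By \eqref{huber}, the slope $\xi=\zeta_X$ satisfies
\begin{equation}\label{HJ}
\zeta_t+c\xi+\frac{\beta'}2\xi^2=0,\qquad|\xi|\le2\e,\qquad|\zeta_{XX}|\le\frac1\rho .
\end{equation}
We evaluate $\zeta$ and $\xi$ at $(t,X(t,x))$, and set
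$$
w=\Phi-\zeta,\qquad W=e^{-w/\delta}.
$$
By \eqref{modulus}, $\Phi$ and $X-x$ are $o(|x|)$ as $|x|\to\infty$, uniformly on $[0,T]$. Hence $W$ decays exponentially in $x$. In addition, $w$ and $\xi$ are Lipschitz in $x$, and $w_t\in L^1_tL^\infty_x$. This justifies the computation below.

\smallskip
\emph{Step 2. The Hopf--Cole inequality.} From \eqref{Phi}, \eqref{X}, and \eqref{HJ}, we have $w_x=z_\xi$ and
$$
-vw_t=v\Big(\mathcal F+\beta\xi u-c\xi-\frac{\beta'}2\xi^2\Big)-\nu(G_\xi)_x-\nu H\xi_x+O(D)\,v .
$$
Since $\delta W_x=-z_\xi W$, integration by parts gives
\begin{gather*}
\delta\int Wu_x\,dx=\int Wuz_\xi\,dx,\qquad
\nu\int W(G_\xi)_x\,dx=\Lambda\int WG_\xi z_\xi\,dx,\\
\int W(c+b\xi)z_\xi\,dx=\delta b\int W\xi_x\,dx .
\end{gather*}
Using $v_t=u_x$, we obtain
\begin{align*}
\delta\frac{d}{dt}\int Wv\,dx&=\int W(\delta u_x-vw_t)\,dx\\
&=\int W\Big[-Q(U,\xi)-2C_1\e\xi^2v+(\delta b-\nu H)\xi_x+O(D)\,v\Big]dx .
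\end{align*}
Since $|\xi_x|\le|1+h|/\rho$, we have
$$
|(\delta b-\nu H)\xi_x|\le\lambda(1+G_1)(1+\eta),\qquad\lambda=\frac{C\nu}{\rho}\le C\e^2\le\xi_0 .
$$
Also $C_1|\xi|^3\le2C_1\e\xi^2$. Lemma \ref{small} therefore yields
\begin{equation}\label{key}
\frac{d}{dt}\,\delta\log\int_\R Wv\,dx\le C\Big(D(t)+\frac{\nu}{\rho(t)}\Big).
\end{equation}
By \eqref{energy}, this implies hypothesis (iii) of Lemma \ref{point}. Hypothesis (ii) follows from $w_x=z_\xi$ and \eqref{elem}.

\smallskip
\emph{Step 3. Initial and final values.} Let $x_1=X_0-cT$. We have $|X(0,x)-x|\le C\e$, $|\hh_\rho'|\le2\e$, and $|N|\le\e^2$. Hence
$$
w(0,x)\ge f(x)+\hh_{\rho(0)}(x-x_1)-\Delta-C\e^2 .
$$
By \eqref{confine}, hypothesis (i) holds with $M=\mm(\rho(0),x_1)-\Delta-C\e^2$. By \eqref{mprop},
$$
\mm(\rho(0),x_1)\ge\mm(\beta T,x_1)-C\e^2-\nu=\bar\phi_+(T,X_0)-C\e^2-\nu .
$$
Finally, $w(T,x_0)\le\phi_+(T,x_0)+K\e^2$. Lemma \ref{point} now gives
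\begin{equation}\label{lowerX}
\phi_+(T,x_0)\ge\bar\phi_+(T,X_0)-\Delta-C(\e^2+\e\mu^{1/2}).
\end{equation}
Since $|X_0-x_0|\le Cm$ and $\bar\phi_+$ is $\e$-Lipschitz in $x$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}, Part II: The Upper Bound}\label{sec:upper}

We keep $(T,x_0)$ and $m$, and now set $\ell=\e^2+\mu^{1/2}\le2$. For a speed $\lambda\in[0,2c]$, let $\langle\cdot\rangle(t)$ denote the average over the interval of length $\ell$ with left endpoint $x_0-\lambda(T-t)$. Then
$$
\frac d{dt}\langle\Psi\rangle=\langle\Psi_t+\lambda\Psi_x\rangle .
$$
By \eqref{modulus}, $\langle\PP\rangle$ differs from the value of $\PP$ at the left endpoint by at most $C\e\sqrt\ell$. The viscous terms in $\psi_t$ and $\Sc_t$ are bounded by a multiple of
$$
\mathsf V:=\frac\nu v\big(|u_x|+|(\kappa_1)_x|\big).
$$

\begin{lem}\label{visc}
$\mathcal J:=\int_0^T\langle\mathsf V\rangle\,dt\le C\e(\sqrt\ell+m)$.
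\end{lem}

\begin{proof}
Let $\nu_*=(1+k_*)\nu$. Since $k(\theta)/v\le k_*p$, the Cauchy--Schwarz inequality gives $\mathsf V^2\le\nu_*\,p\,d$. This is the only place where $k_*$ is needed. By \eqref{energy},
$$
\mathcal J^2\le\frac{\nu_*\e^2}{\ell}\int_0^T\langle p\rangle\,dt .
$$
We have $\frac d{dt}\langle\psi\rangle=\langle1-p+\nu u_x/v+\lambda u\rangle$ and $\langle|u|\rangle\le(2\e^2/\ell)^{1/2}\le\sqrt2$. Hence
$$
\int_0^T\langle p\rangle\,dt\le C(1+T+m)+\mathcal J .
$$
Since $\nu_*(1+T)\le\mu\le\ell^2$, it follows that $\mathcal J^2\le C\e^2\ell\,(1+m+\mathcal J)$. This implies the lemma.
\end{proof}

\begin{prop}\label{upper}
We have
\begin{gather*}
\phi_+(T,x_0)\le\bar\phi_+(T,x_0)+\Delta+C\e(\sqrt\ell+m),\\
|\Sc(T,x_0)-\Sc(0,x_0)|\le C\e(\sqrt\ell+m).
\end{gather*}
\end{prop}

\begin{proof}
The second estimate follows from \eqref{prim}, \eqref{energy}, and Lemma \ref{visc} with $\lambda=0$.

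For the first, let $\xi$ be a minimizer in \eqref{HL} at $(T,x_0)$, and take $\lambda=c+\beta\xi$. By \eqref{slope}, $|\xi|\le\e$ and $T|\xi|^3\le C\e^2$. Define $\bar v$ and $\bar p$ by $\gamma\bar v^{-\gamma-1}=\lambda^2$ and $\bar p=\bar v^{-\gamma}$. Then $\bar v=1-\frac{\xi}{2c}+O(\xi^2)$, and
$$
1-\bar p-\lambda^2(\bar v-1)=\frac\beta2\xi^2+O(|\xi|^3).
$$
The pressure $p=\exp(s-\gamma\log v)$ is a convex function of $(v,s)$. Comparing it with its tangent plane at $(\bar v,0)$ gives, for all states,
$$
p\ge\bar p-\lambda^2(v-\bar v)+\bar p\,s .
$$
Let $\Psi=\psi-\lambda\V+(\bar p/\lambda)\Sc$. Then $|\Psi-\phi_+|\le C\e|\PP|$. By \eqref{prim},
\begin{align*}
\Psi_t+\lambda\Psi_x&=1-p-\lambda^2(v-1)+\bar p\,s+O(\mathsf V+D)\\
&\le\frac\beta2\xi^2+C\big(|\xi|^3+\mathsf V+D\big).
\end{align*}
We average, integrate in time, and use Lemma \ref{visc} and \eqref{H}. The result is
$$
\phi_+(T,x_0)\le\phi_+(0,x_0-\lambda T)+\frac{\beta T\xi^2}2+C\e(\sqrt\ell+m).
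$$
The claim follows from the choice of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{lower} and \ref{upper}, with their reflected versions, give at the point $(T,x_0)$
$$
\sum_\pm|\phi_\pm-\bar\phi_\pm|+|\Sc-\Sc(0)|\le C\big(\Delta+\e^2+\e\mu^{1/4}+\e m\big).
$$
The quantities $\Delta$, $|\bar\phi_\pm|$, and $|\Sc(0)|$ are at most $C\e$, and $\PP$ is a linear function of $(\phi_+,\phi_-,\Sc)$. Hence $m\le C\e+C\e m$. For small $\e_0$, this gives
\begin{equation}\label{Pbound}
m\le C\e,
\end{equation}
and \eqref{mainest} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inviscid}]
The initial primitives converge uniformly, and $\mu\to0$ on bounded time intervals. If $\|U^0\|_{L^\infty}\le\e$, we apply Theorem \ref{main} with a fixed multiple of $\e$ in place of $\e$.

In general, set $\tilde f_\pm(x)=\inf_y\{f_\pm(y)+\sqrt\e\,|x-y|\}$. These functions are $\sqrt\e$-Lipschitz and bounded by $C\e$. By \eqref{elem} and Fatou's lemma,
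$$
0\le f_\pm-\tilde f_\pm\le\int_\R\big(|\sigma_\pm(U^0)|-\sqrt\e\big)_+dx\le\frac C{\sqrt\e}\int_\R\eta(U^0)\,dx\le C\e^{3/2}.
$$
System \eqref{nsf} and formula \eqref{HL} are invariant under the change of scale that divides $t$, $x$, $\nu$, and all primitives by $\sqrt\e$. After this change, Theorem \ref{main} applies to $\tilde f_\pm$ with $C\sqrt\e$ in place of $\e$, and with $\limsup_j\Delta\le C\e$. It gives the limiting error $C\e$, which is $C\e^{3/2}$ in the original units. Since \eqref{HL} is a contraction in $L^\infty$, we may replace $\tilde f_\pm$ by $f_\pm$.
\end{proof}

\section{Proof of Theorem \ref{strong}}\label{sec:strong}

We treat the frame $(\tau,y)=(\e t,x-ct)$, omit the index $j$, and write $\bar\sigma=\sigma^{(+)}$. All local statements refer to $(0,\infty)\times\R$ with the measure $d\tau\,dy=\e\,dt\,dx$.

\smallskip
\emph{Step 1. Weak limits.} Weak convergence in $L^1$ implies that $\PP(0)/\e$ converges uniformly to the primitive of $U^1$. Let $F_\pm$ be the primitives of $\sigma_\pm(U^1)$, and let
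$$
\varphi_\pm(\tau,y)=\min_\xi\Big\{F_\pm(y-\beta\xi\tau)+\frac{\beta\tau\xi^2}{2}\Big\}.
$$
These functions are locally Lipschitz for $\tau>0$. They satisfy $\partial_y\varphi_\pm=\sigma^{(\pm)}$ and $\partial_\tau\varphi_\pm=-\frac\beta2(\sigma^{(\pm)})^2$ almost everywhere.

Approximate $F_\pm$ uniformly by bounded Lipschitz functions, and apply Theorem \ref{main} with a large multiple of $\e$ in place of $\e$. Since \eqref{HL} is a contraction in $L^\infty$, we find that
$$
\frac{\phi_\pm(t,x)}{\e}-\varphi_\pm(\e t,x\mp ct)\to0,\qquad\frac{\Sc(t,x)-\Sc(0,x)}{\e}\to0,
$$
uniformly on $[0,T/\e]\times\R$ for every $T$. The primitive of $U^1$ has a limit at $+\infty$. Hence, in our frame, $\phi_-/\e$ and $\Sc/\e$ converge locally uniformly to constants. Therefore $\PP/\e$ converges locally uniformly to $\varphi_+\rr$ plus a constant, and
\begin{equation}\label{weak}
U/\e\to\bar\sigma\,\rr\qquad\text{in the sense of distributions.}
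\end{equation}

Cover a compact set by $O(1/\ell)$ of the strips of \S\ref{sec:upper}, with $\lambda=c$. Lemma \ref{visc} and \eqref{Pbound} then show that $\mathsf V/\e^2\to0$ in $L^1_{loc}$. By \eqref{energy}, also $D/\e^2\to0$ in $L^1_{loc}$. Since
$$
\partial_\tau\Big(\frac{\phi_+}\e\Big)=\frac{(\partial_t+c\partial_x)\phi_+}{\e^2}=\frac{-g+O(\mathsf V+D)}{\e^2},
$$
we conclude that
\begin{equation}\label{glimit}
\frac g{\e^2}\to\frac\beta2\bar\sigma^2\qquad\text{in the sense of distributions.}
\end{equation}

\smallskip
\emph{Step 2. Volume and entropy.} The function $g$ is convex in $(v-1,s)$ and vanishes to first order at the origin. Its quadratic part
$$
g_2=\tfrac12\gamma(\gamma+1)(v-1)^2-\gamma(v-1)s+\tfrac12s^2
$$
is positive definite. In particular $g\ge0$, so $g/\e^2$ is bounded in $L^1_{loc}$ by \eqref{glimit}. Let
$$
\Omega=\{|v-1|+|s|\le\sqrt\e\},\qquad Z=\e^{-1}(v-1,s)\mathbf 1_\Omega .
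$$
On $\Omega$ we have $g/\e^2=(1+O(\sqrt\e))g_2(Z)$. Off $\Omega$, convexity gives $\sqrt\e(|v-1|+|s|)\le Cg$. Thus $Z$ is bounded in $L^2_{loc}$, and $\e^{-1}(v-1,s)-Z\to0$ in $L^1_{loc}$.

By \eqref{weak}, $Z$ converges weakly to $\bar Z=(-\frac{\bar\sigma}{2c},0)$, and $g_2(\bar Z)=\frac\beta2\bar\sigma^2$. Comparing this with \eqref{glimit} and using weak lower semicontinuity, we obtain
\begin{equation}\label{Zstrong}
Z\to\bar Z\ \text{ in }L^2_{loc},\qquad\e^{-2}g\,\mathbf 1_{\Omega^c}\to0\ \text{ in }L^1_{loc}.
\end{equation}
This proves the convergence of $(v-1)/\e$ and $s/\e$.

\smallskip
\emph{Step 3. Velocity.} By \eqref{nsf} and \eqref{prim}, we have the div--curl identity
$$
u^2-(1-p)(v-1)=\partial_t\big(\V u+\nu(v-1-\log v)\big)+\partial_x\Big(\V\Big(p-1-\nu\frac{u_x}v\Big)\Big).
$$
Substitute $\partial_t=\e\partial_\tau-c\partial_y$ and divide by $\e^2$. Since $p-1-cu=g-c\sigma_-$, the right-hand side becomes
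$$
\e\,\partial_\tau\Big(\frac{\V u}{\e^2}\Big)+\partial_y\Big(\frac\V\e\cdot\frac{g-c\sigma_--\nu u_x/v}{\e}\Big)+\nu(\e\partial_\tau-c\partial_y)\frac{v-1-\log v}{\e^2}.
$$
The first and third terms tend to zero as distributions by \eqref{energy}. In the second, $\V/\e$ converges locally uniformly, while the other factor is bounded in $L^1_{loc}$ and tends to zero as a distribution by Step 1. So this term also tends to zero.

Next, $(1-p)(v-1)\le Cg$ for all states. Near the origin this is clear. Away from it, $(1-p)(v-1)\le v+p$, and convexity gives $1+v+|s|\le Cg$, hence also $p\le Cg$. On $\Omega$, \eqref{Zstrong} gives $\e^{-2}(1-p)(v-1)\to\bar\sigma^2/4$ in $L^1_{loc}$. Therefore, for every test function $\chi\ge0$,
$$
\limsup\iint\chi\,\frac{u^2}{\e^2}\,d\tau\,dy\le\iint\chi\,\frac{\bar\sigma^2}4\,d\tau\,dy .
$$
Since $u/\e\rightharpoonup\bar\sigma/2$ in $L^2_{loc}$, the convergence is strong. \qed

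\section{Proof of Theorem \ref{gen}}\label{sec:general}

In this section the constants depend on the system \eqref{general}. We write $F''=\nabla^2F(0)$, $a=\rr\cdot B(0)\rr$, and
$$
D=\nu\int_\R\nabla^2\eta(U_x,BU_x)\,dx\ge c_*\nu\int_\R|\Gamma(U)_x|^2dx .
$$
Then \eqref{energy} and \eqref{modulus} hold, and Lemma \ref{point} is valid with $v\equiv1$. Moreover,
$$
\PP_t=-F+\nu BU_x,\qquad N_t=-q+\nu\nabla\eta\cdot BU_x+O(D).
$$
Since the states are small, we can prove both bounds by the Hopf--Cole inequality.

\smallskip
\emph{Step 1. Choice of the constants.} The linear form $Y\mapsto\rr\cdot F''(\rr,Y)-\beta\,\rr\cdot Y$ vanishes on the kernel $\R\rr$ of $\mathsf A-c$. Hence there is $\mathbf e\in\R^n$ such that
\begin{equation}\label{e}
\mathbf e\cdot(\mathsf A-c)Y=\rr\cdot F''(\rr,Y)-\beta\,\rr\cdot Y\qquad\text{for all }Y .
\end{equation}
Put $X=x+\mathbf e\cdot\PP$, $\Lambda=\beta/a$, and $\delta=\nu/\Lambda$. For $\iota=\pm1$, consider the quadratic form
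$$
Q_\iota(Y)=\Lambda\,(\rr\cdot B(0)Y)(\rr\cdot Y)-\frac\iota2\,\rr\cdot F''(Y,Y)+\frac K2\,Y\cdot(c-\mathsf A)Y .
$$
We have $Q_\iota(\rr)\ge\beta/2$, and $c-\mathsf A$ is positive definite on $\rr^\perp$. So we may fix $K$ such that $Q_\iota(Y)\ge c_0|Y|^2$ with $c_0>0$.

\smallskip
\emph{Step 2. The Hopf--Cole inequality.} Let $\beta_\iota=\beta+\iota C_2\e$, with $C_2$ chosen below. Fix $(T,x_0)$ and put $X_0=X(T,x_0)$. For $\iota=1$, define $\rho$ and $\zeta$ by \eqref{zeta} with $\beta'=\beta_1$. For $\iota=-1$ and an arbitrary $x_*\in\R$, define
$$
\rho(t)=\beta_{-1}t+\frac\nu{\e^2},\qquad\zeta(t,X)=\hh_{\rho(t)}(X-ct-x_*).
$$
In both cases \eqref{HJ} holds with $\beta'=\beta_\iota$. Set
$$
w=\iota(\phi-\zeta)+KN,\qquad Y=U-\xi\rr,\qquad\hat\Gamma=\rr\cdot\tilde B(0)\big(\Gamma(U)-\Gamma(0)\big).
$$
Then $w_x=\iota\,\rr\cdot Y+O(|U|^2+\xi^2)$ and $\hat\Gamma-a\xi=\rr\cdot B(0)Y+O(|U|^2)$. Taylor expansion, with \eqref{e} and $q=\frac12U\cdot\mathsf AU+O(|U|^3)$, gives
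\begin{align*}
w_t+(c+\beta\xi)w_x={}&-\frac\iota2\,\rr\cdot F''(Y,Y)+\frac K2\,Y\cdot(c-\mathsf A)Y+\frac{C_2\e}2\xi^2+\iota\nu(\hat\Gamma-a\xi)_x\\
&+O\Big(|Y|^3+|\xi|^3+\nu(|Y|+|\xi|)|\Gamma_x|+D+\frac\nu\rho\Big).
\end{align*}
Let $\langle\cdot\rangle$ now denote the mean with respect to the probability density $\hat W=e^{-w/\delta}/\int e^{-w/\delta}dx$. Integrating by parts as in \S\ref{sec:lower}, we obtain
\begin{equation}\label{genineq}
\begin{aligned}
\frac d{dt}\,\delta\log\int e^{-w/\delta}dx=-\langle w_t\rangle\le{}&-\langle Q_\iota(Y)\rangle-\frac{C_2\e}2\langle\xi^2\rangle+C\langle|Y|^3+|\xi|^3\rangle\\
&+C\nu\big\langle(|Y|+|\xi|)|\Gamma_x|\big\rangle+C\Big(D+\frac\nu\rho\Big).
\end{aligned}
\end{equation}
Observe that $\nu\|\hat W\|_{L^\infty}\le\nu\int|\hat W_x|\,dx=\Lambda\langle|w_x|\rangle\le C(\langle|Y|\rangle+\e)$. By the Cauchy--Schwarz inequality,
\begin{align*}
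\nu\big\langle(|Y|+|\xi|)|\Gamma_x|\big\rangle&\le CD+C\big(\langle|Y|\rangle+\e\big)\langle|Y|^2+\xi^2\rangle\\
&\le CD+C(r_0+\e)\langle|Y|^2\rangle+C\e\langle\xi^2\rangle .
\end{align*}
In the last step we used $|Y|\le r_0+2\e$ and $\langle|Y|\rangle\langle\xi^2\rangle\le\e\langle|Y|^2\rangle+4\e\langle\xi^2\rangle$. The cubic terms in \eqref{genineq} obey the same bound. We choose $r_0$ small, then $C_2$ large, and then $\e_0$ small. With these choices, \eqref{genineq} reduces to \eqref{key} with $v\equiv1$.

\smallskip
\emph{Step 3. Conclusion.} Let $\Delta=\|\phi(0)-f\|_{L^\infty}$. For $\iota=1$, Step 3 of the proof of Proposition \ref{lower} gives \eqref{lowerX} for $\phi$.

For $\iota=-1$, \eqref{huber} gives
$$
w(0,x)\ge-f(x_*)-2\nu-\Delta-C\e^2+\e|x-x_*| .
$$
Lemma \ref{point} and \eqref{huber} then yield
$$
\phi(T,x_0)\le f(x_*)+\frac{(X_0-cT-x_*)^2}{2\beta_{-1}T}+\Delta+C(\e^2+\e\mu^{1/2}).
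$$
We minimize over $x_*$ and use \eqref{mprop}. Together with the lower bound, this gives
$$
|\phi(T,x_0)-\bar\phi(T,X_0)|\le\Delta+C(\e^2+\e\mu^{1/2}).
$$

It remains to replace $X_0$ by $x_0$. Average the equation $\PP_t=-F+\nu BU_x$ over $[x_0,x_0+1+T]$ and integrate in time. By \eqref{energy}, \eqref{modulus}, and $\nu\le1$, we get $|\PP(T,x_0)|\le C\e\sqrt{1+T}$. By \eqref{mprop},
$$
|\bar\phi(T,X_0)-\bar\phi(T,x_0)|\le C\e\sqrt{1+T}\,\min\big\{\e,\sqrt{\e/T}\big\}\le C\e^{3/2}.
$$
This completes the proof. \qed

\end{document}
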